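\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Te}{T_{\mathrm{e}}}

\begin{document}

\title{\bf Self-similar extinction and sharp exponential decay for a singular
diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of non-negative solutions to
$$
\partial_t u-\Delta_p u+|\nabla u|^q=0\quad\mbox{ in }\;(0,\infty)\times\RR^N
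$$
for $N\ge1$, $2N/(N+1)<p<2$, and $p-1<q\le p/2$. Under an optimal condition on the
tail of the initial data, and with no symmetry assumption, every non-zero solution
approaches a self-similar solution with one universal profile, with a power rate of
convergence. This takes place at the extinction time if $q<p/2$, and as $t\to\infty$
if $q=p/2$, where it gives the exact exponential decay rate. As a consequence, the
fast decaying extinction profile is unique in all dimensions, as conjectured by Iagar
and Lauren\c{c}ot.
\end{abstract}

\section{Introduction}

This paper is concerned with the way in which non-negative solutions to
\begin{equation}\label{eq1}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\quad (t,x)\in(0,\infty)\times\RR^N,
\qquad u(0)=u_0,
\end{equation}
tend to zero. Here $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and the
diffusion is singular: $p_c:=2N/(N+1)<p<2$.

The basic classification is due to Iagar and Lauren\c{c}ot
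\cite[Theorem~1.2]{IL12}. For rapidly decreasing data, they proved an algebraic decay
estimate if $p/2<q<p-N/(N+1)$, an exponential decay estimate if $q=p/2$, and
extinction in finite time if $q<p/2$. In the first range they later obtained
convergence to a very singular solution \cite{IL14}. Single point extinction for
$q<p-1$ is studied in \cite{ILS17}, and the extinction profile of radially
non-increasing solutions for $q=p-1$ is found in \cite{IL17}. In the intermediate range
\begin{equation}\label{range}
p_c<p<2,\qquad p-1<q\le\frac p2,
\end{equation}
the best results we are aware of are the following. The first two assume that
$u_0(x)\le C|x|^{-(p-q)/(q-p+1)}$.
\begin{itemize}
\item For $q=p/2$, the norms of $u(t)$ lie between two exponentials whose rates are
different and depend on $u_0$ \cite[Theorem~1.2 and Proposition~5.2]{IL12}.
\item For $q<p/2$, $\|u(t)\|_\infty$ lies between two multiples of
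$(\Te-t)^{(p-q)/(p-2q)}$, where $\Te$ is the extinction time
\cite[Theorem~1.2]{IL18}. Extinction itself only requires
$u_0(x)\le C|x|^{-q/(1-q)}$ \cite[Theorem~1.1]{IL18}, and the rate for such data is
left open there.
\item Self-similar solutions with a fast decaying profile are constructed in
\cite{IL13} for $q=p/2$ and in \cite{IL25} for $q<p/2$. For $q<p/2$, uniqueness of
this profile is proved in \cite{IL25} when $N=1$ and conjectured when $N\ge2$.
\end{itemize}
None of these results gives the limiting shape of a general solution. Our purpose is
to identify it in the whole range \eqref{range}, which is assumed from now on.

\medskip

\noindent\textbf{Main results.} We set
\begin{equation}\label{const}
\mu:=\frac{p-q}{q-p+1},\quad \nu:=\frac{p-2q}{q-p+1}\ge0,\quad
\kappa:=(p-1)\mu+p-N,\quad K:=\frac{\kappa^{\mu+1}}{\mu},
\end{equation}
and record the identities
\begin{equation}\label{ident}
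\begin{gathered}
(\mu+1)(q-p+1)=1,\qquad (\mu+1)q=(\mu+1)(p-1)+1=\mu-\nu,\\
(2-p)\mu=p+\nu,\qquad (1-q)\mu=q+\nu.
\end{gathered}
\end{equation}
As $p>p_c$, we have $\mu\ge p/(2-p)>N$ and $\kappa>0$. If $c>0$ and
$L'=cL^{1+\nu}$, the function $L(t)^{-\mu}f(|x|/L(t))$ solves the equation in
\eqref{eq1} provided that
\begin{equation}\label{ode}
(|f'|^{p-2}f')'+\frac{N-1}{y}|f'|^{p-2}f'+c\,(\mu f+yf')-|f'|^q=0,\qquad
f(0)=1,\quad f'(0)=0.
\end{equation}

\begin{theorem}\label{th:profile}
There is exactly one $c>0$, denoted by $c_*$, for which the solution $f$ to
\eqref{ode} is positive on $[0,\infty)$ and $y^\mu f(y)$ is bounded. For this
solution, $y^\mu f(y)$ increases to $K$.
\end{theorem}

For $q=p/2$ this is known, and $c_*$ is the number $\beta_*$ of
\cite[Theorem~1.1]{IL13}. For $q<p/2$ the shooting parameter of \cite{IL25} is
$a=(\nu c)^{\mu/\nu}$, so Theorem~\ref{th:profile} proves the conjecture stated
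there. We next consider initial data such that
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\RR^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,
\end{equation}
and, as $|x|\to\infty$,
\begin{equation}\label{tail}
u_0(x)=\begin{cases}
o\big(|x|^{-q/(1-q)}\big)&\mbox{ if }q<p/2,\\[2pt]
o\big(|x|^{-p/(2-p)}(\log|x|)^{2/(2-p)}\big)&\mbox{ if }q=p/2.
\end{cases}
\end{equation}
In both cases \eqref{tail} is weaker than the assumption $u_0(x)\le C|x|^{-\mu}$
made in \cite[Theorem~1.2]{IL18} and \cite[Theorem~1.2~(ii)]{IL12}. We put
$\Te:=\sup\{t\ge0:\ u(t)\not\equiv0\}\in(0,\infty]$.

\begin{theorem}\label{th:main}
Let $u_0$ satisfy \eqref{data} and \eqref{tail}, and let $u$ be the solution to
\eqref{eq1}. Then $\Te<\infty$ if $q<p/2$ and $\Te=\infty$ if $q=p/2$. With $c_*$ and
$f$ as in Theorem~\ref{th:profile}, define
$$
U(t,x):=L(t)^{-\mu}f\Big(\frac{|x|}{L(t)}\Big),\qquad
L(t):=\begin{cases}
[\nu c_*(\Te-t)]^{-1/\nu}&\mbox{ if }q<p/2,\\
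L_0\,e^{c_*t}&\mbox{ if }q=p/2.
\end{cases}
$$
There are positive constants $\gamma$, $C$ and, if $q=p/2$, $L_0$, depending on $N$,
$p$, $q$, and $u_0$, such that the following holds for $t$ close to $\Te$.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{conv}
L(t)^{\mu}\|u(t)-U(t)\|_\infty+L(t)^{\mu-N}\|u(t)-U(t)\|_1\le C\,L(t)^{-\gamma}.
\end{equation}
\item If $q<p/2$, or if $u_0(x)=O(|x|^{-\mu})$ as $|x|\to\infty$, then also
\begin{equation}\label{rel}
\sup_{x\in\RR^N}\left|\frac{u(t,x)}{U(t,x)}-1\right|\le C\,L(t)^{-\gamma}.
\end{equation}
\end{enumerate}
\end{theorem}

In particular,
$$
\|u(t)\|_\infty\sim[\nu c_*(\Te-t)]^{(p-q)/(p-2q)}\ \mbox{ if }q<\frac p2,\qquad
\|u(t)\|_\infty\sim L_0^{-\mu}e^{-\mu c_*t}\ \mbox{ if }q=\frac p2.
$$
Neither the constant in the first formula nor the exponential rate in the second
depends on $u_0$. The class of data is optimal in the following sense.

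\begin{proposition}\label{pr:sharp}
Theorem~\ref{th:main}~(i) is false, for every $(p,q)$ satisfying \eqref{range}, if $o$
is replaced by $O$ in \eqref{tail}.
\end{proposition}

We do not determine the best value of $\gamma$, and the method does not cover
$q\le p-1$.

Let us describe the proof. For $q<p/2$, self-similar solutions with different
extinction times drift apart in relative terms, so trapping $u$ between two of them
gives no convergence. We use instead the family $a f(ka^{1/\mu}|x|)$, whose members
are profiles of solutions only for $k=1$. We show that $a$ and $k$ can be moved in
time so that this function is a supersolution on one side of a prescribed sphere and a
subsolution on the other side. It follows that certain intersections with $u$ cannot
be created while $k$ moves from $0$, or from $\infty$, towards $1$, and this
determines the shape of $u$. The construction rests on a monotonicity property of
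$|f'|^q/(\mu f+yf')$. This property and its use are the main new ingredients.

Several other ingredients are borrowed. Following intersections backwards in time is
the Sturmian method \cite{Ga04,Ma82}. The argument is also close in spirit to the
two-point estimates of \cite{AC11} and to the use of scaling in \cite{Kw89}. The
barriers of Lemma~\ref{le:tail} are of Fife--McLeod type \cite{FM77}, and
Proposition~\ref{pr:sym} is a version with an error term of the reflection argument in
\cite{CVW87}. Shooting according to the monotonicity of $y^\mu f$ comes from
\cite{IL13,IL25}, and \cite{IL25} also reduces the profile equation to an autonomous
system.

\medskip

\noindent\textbf{Notion of solution.} Solutions are viscosity solutions in the sense
of \cite{OS97} and \cite[Definition~6.1]{IL12}. We write
$\cN V:=-\Delta_pV+|\nabla V|^q$ and $\cL V:=\partial_tV+\cN V$, and we use the
following known facts.
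\begin{enumerate}[(F1)]
\item For $u_0$ satisfying \eqref{data}, problem \eqref{eq1} has a unique bounded
continuous solution \cite[Theorem~6.2 and Remark~6.3]{IL12}. The comparison principle
holds in bounded cylinders and, for bounded functions with uniformly continuous initial
values, in $\RR^N$ \cite[Section~3]{OS97}. Since constants may be added to solutions,
it also holds in unbounded cylinders for functions that tend to zero as
$|x|\to\infty$, locally uniformly in time. In particular, $\|u(t)\|_\infty$ and
$\|\nabla u(t)\|_\infty$ are non-increasing.
\item If moreover $u_0\in L^1(\RR^N)$, then $\|u(t)\|_\infty\to0$ as $t\to\infty$, and
$$
|\nabla u^{-1/\mu}(t,x)|\le C(N,p,q)\big(1+\|u_0\|_\infty^{\nu/(p\mu)}t^{-1/p}\big)
\quad\mbox{ on }\{u>0\}
$$
\cite[Theorems~1.1 and~1.3~(ii)--(iii)]{IL12}.
\item Let $V$ be radially symmetric, $C^1$ in $(t,x)$, and $C^2$ in $x\neq0$. Assume
that $\nabla V\ne0$ for $x\ne0$ and that $V(t,0)-V(t,x)$ is bounded below near $x=0$
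by a positive multiple of $|x|^{p/(p-1)}$. If $\cL V\ge0$ for $x\ne0$, then $V$ is a
supersolution. If $\cL V\le0$ for $x\ne0$ and $\partial_tV(t,0)\le0$, then $V$ is a
subsolution. Indeed, an admissible test function is flat of order $o(|x|^{p/(p-1)})$
at a critical point, so it cannot touch $V$ from below at $x=0$, see
\cite[Section~2.2]{IL18}. A test function $\psi$ touching from above there only has
to satisfy $\partial_t\psi\le0$.
\end{enumerate}

\noindent\textbf{Organization of the paper.} Section~\ref{se:profile} constructs a
profile with the required monotonicity. In Section~\ref{se:tail} we estimate the tail
of $u$ and show that $u$ becomes almost radially non-increasing.
Section~\ref{se:cross} contains the intersection argument, and the main results are
proved in Section~\ref{se:proofs}.

\section{A profile with monotone ratios}\label{se:profile}

To a solution $f$ of \eqref{ode} we associate
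\begin{equation}\label{ratios}
g:=\mu f+yf',\quad \omega:=y^\mu f,\quad X:=-\frac{yf'}{f},\quad
P:=-\frac{yf'}{g}=\frac{X}{\mu-X},\quad H:=\frac{|f'|^q}{g}.
\end{equation}
Where $f$, $-f'$, and $g$ are positive, \eqref{ident} gives
\begin{equation}\label{HP}
H=P\,X^{q-1}\omega^{-q/\mu}f^{-\nu/\mu}.
\end{equation}
This section is devoted to the following result.

\begin{proposition}\label{pr:profile}
There is $c_*>0$ such that the solution $f$ to \eqref{ode} with $c=c_*$ is global,
$f$, $-f'$, and $g$ are positive on $(0,\infty)$, and:
\begin{enumerate}[(i)]
\item $\omega$ increases from $0$ to $K$, $X$ increases from $0$ to $\mu$, and
$y^{-p/(p-1)}X(y)$ has a finite positive limit as $y\to0$;
\item there is $c_0>0$ such that, for $0\le y_1<y_2$,
\begin{equation}\label{key}
H(y_2)-H(y_1)\ge c_0\,\big(X^{q-1}\omega^{-q/\mu}f^{-\nu/\mu}\big)(y_2)\,
\big(P(y_2)-P(y_1)\big).
\end{equation}
\end{enumerate}
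\end{proposition}

\subsection{A rescaled problem}

For $\lambda\ge0$, let $F$ solve
\begin{equation}\label{odeF}
(|F'|^{p-2}F')'+\frac{N-1}{y}|F'|^{p-2}F'+\mu F+yF'-\lambda|F'|^q=0,\qquad
F(0)=1,\quad F'(0)=0.
\end{equation}
If $\lambda>0$, then $f(y)=F(\lambda^{-1/(p-q)}y)$ solves \eqref{ode} with
$c=\lambda^{-p/(p-q)}$. Apart from the dilation of $y$, this change only multiplies
$\omega$ and $H$ by constants. Until the end of this section the notation
\eqref{ratios} refers to $F$.

Since $p-1<q$ and $p<2$, \eqref{odeF} is a system for $F$ and $J:=-|F'|^{p-2}F'$ with
locally Lipschitz nonlinearities. It has a unique local solution, which depends
continuously on $\lambda$. Let $[0,R_\lambda)$ be the largest interval on which $F>0$
and $g>0$. We have $J'(0)=\mu/N$, and $J'=g>0$ at any other zero of $J$ in this
interval. Hence $z:=-F'>0$ in $(0,R_\lambda)$. Moreover, $\omega'=y^{\mu-1}g>0$ there.
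Thus, if $R_\lambda<\infty$, the solution extends beyond $R_\lambda$, with $F>0$,
$z>0$, and $X=\mu$ at $R_\lambda$.

From $(y^{N-1}J)'=y^{N-1}(g-\lambda z^q)\le\mu y^{N-1}$ we get $z^{p-1}\le\mu y/N$.
Therefore there is $y_0>0$, independent of $\lambda$, such that
\begin{equation}\label{y0}
R_\lambda>y_0,\qquad F(y_0)\ge1/2.
\end{equation}
A dot will denote the derivative $y\,d/dy$. With $\sigma:=\dot z/z$, equation
\eqref{odeF} reads
\begin{equation}\label{sigma}
(p-1)\sigma+N-1=yz^{1-p}(g-\lambda z^q).
\end{equation}
The previous bounds imply that, uniformly for bounded $\lambda$,
\begin{equation}\label{zero}
z^{p-1}\sim\frac{\mu y}{N},\qquad \sigma\to\frac1{p-1},\qquad
\frac{\dot X}{X}=1+\sigma+X\to\frac{p}{p-1}\qquad\mbox{ as }y\to0.
\end{equation}
Setting $Y:=y^pF^{2-p}=y^{-\nu}\omega^{2-p}$ and $Z:=\lambda\omega^{q-p+1}$, we obtain
\begin{equation}\label{syst}
\begin{gathered}
(p-1)\dot X=X\big((p-1)X+p-N\big)+X^{2-p}\big(Y(\mu-X)-ZX^q\big),\\
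\dot Y=Y\big(p-(2-p)X\big),\qquad \dot Z=Z\,\frac{\mu-X}{\mu+1}.
\end{gathered}
\end{equation}
Two consequences will be used repeatedly. With $Z_*:=\kappa\mu^{p-1-q}$,
\begin{equation}\label{atmu}
(p-1)\dot X=\mu^{q-p+2}(Z_*-Z)\quad\mbox{ where }X=\mu.
\end{equation}
Also, for some smooth function $A$ of $(X,Y,Z)$,
\begin{equation}\label{ddX}
(p-1)\ddot X=A\dot X+X^{2-p}(\mu-X)\Phi,\qquad
\Phi:=Y\big(p-(2-p)X\big)-\frac{ZX^q}{\mu+1}.
\end{equation}

\subsection{Monotonicity of $X$ and $H$}

We put $h:=\dot H/H$, $\zeta:=\mu+1+\sigma$, $n:=(N-1)/(p-1)$, $\Pi:=P/(q+P)$, and
$G:=yz^{1-p}g>0$. Since $\dot g/g=-P\zeta$,
\begin{equation}\label{hP}
h=q\sigma+P\zeta,\qquad \frac{\dot P}{P}=h+1+(1-q)\sigma.
\end{equation}

\begin{lemma}\label{le:h}
In $(0,R_\lambda)$ we have
\begin{equation}\label{doth}
\dot h=qB+\mathcal Eh,\qquad B:=n-(1-q)(\mu+1)^2\Pi^2,
\end{equation}
where
$$
\mathcal E:=\frac{\zeta+B}{\mu+1}+P\zeta+(1-q)\Pi\zeta-\frac{(q+P)G}{p-1}.
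$$
\end{lemma}

\begin{proof}
The logarithmic derivative of $yz^{q-p+1}$ is $\zeta/(\mu+1)$, and $G=yz^{q-p+1}/H$.
Differentiating \eqref{sigma} thus gives
$$
\dot\sigma=\frac{(\sigma+n)\zeta}{\mu+1}-\frac{Gh}{p-1}.
$$
The first identity in \eqref{hP} can be written in the two forms
\begin{equation}\label{forms}
(q+P)\sigma=h-(\mu+1)P,\qquad (q+P)\zeta=h+q(\mu+1).
\end{equation}
Using \eqref{hP} and the first of them,
$$
\dot h=(q+P)\dot\sigma+\zeta\dot P
=h\left[\frac{\zeta}{\mu+1}+P\zeta-\frac{(q+P)G}{p-1}\right]
+(q+P)\zeta\left[\frac{n}{\mu+1}+(1-q)\Pi\sigma\right].
$$
The last bracket equals $B/(\mu+1)+(1-q)\Pi h/(q+P)$, and the second identity in
\eqref{forms} leads to \eqref{doth}.
\end{proof}

The point of \eqref{doth} is that $B$ is a decreasing function of $X$ alone.

\begin{lemma}\label{le:strict}
Let $\lambda>0$ and assume that $\dot X\ge0$ and $Z\le Z_*$ in $(0,R_\lambda)$. Then
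$X\to\mu$ as $y\to R_\lambda$, and $h>0$ and $\dot X>0$ in $(0,R_\lambda)$. If
$R_\lambda<\infty$, then also $\dot X(R_\lambda)>0$.
\end{lemma}

\begin{proof}
If $R_\lambda=\infty$, the monotonicity of $X$, the boundedness of $Z$, and the last
equation in \eqref{syst} force $X\to\mu$. So in all cases $P\to\infty$ as
$y\to R_\lambda$. Since $\omega$ is bounded, \eqref{HP} shows that $H\to\infty$.

By \eqref{zero}, $h\to q/(p-1)$ as $y\to0$. Suppose that $h$ has a first zero $y_1$.
Then $\dot h(y_1)\le0$, that is, $B(y_1)\le0$. As $B$ is non-increasing,
$\dot h\le\mathcal Eh$ in $[y_1,R_\lambda)$. Hence $h\le0$ there, which contradicts
$H\to\infty$. Thus $h>0$.

Suppose next that $\dot X(y_1)=0$ with $y_1<R_\lambda$. As $\dot X\ge0$, we have
$\ddot X=0$ and $\dddot X\ge0$ at $y_1$, and $\Phi(y_1)=0$ by \eqref{ddX}. At this
point $\dot P=0$ and $\sigma=-1-X$, so that $h=(1-q)X-q$ by \eqref{hP}. Consequently,
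at $y_1$,
$$
\dot\Phi=\frac{ZX^q}{\mu+1}\left[p-(2-p)X-\frac{\mu-X}{\mu+1}\right]
=-\frac{ZX^q}{\mu+1}\,h<0.
$$
Differentiating \eqref{ddX} gives $\dddot X(y_1)<0$, a contradiction.

Finally, if $R_\lambda<\infty$ and $\dot X(R_\lambda)=0$, then $(X,Z)=(\mu,Z_*)$ at
$R_\lambda$ by \eqref{atmu}. This is impossible, because the line
$\{X=\mu,\ Z=Z_*\}$ is invariant for \eqref{syst}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:profile}}

\noindent\textbf{Step 1: Shooting.} Let
$$
\cG:=\{\lambda\ge0:\ R_\lambda<\infty\ \mbox{ and }\ \dot X>0\mbox{ in }(0,R_\lambda]\}.
$$
This set is open in $[0,\infty)$, by \eqref{zero}, continuous dependence, and the
transversality of the crossing of $X=\mu$. For $\lambda\in\cG$, \eqref{atmu} and the
monotonicity of $Z$ give $Z<Z_*$ in $(0,R_\lambda]$. Hence $\cG$ is bounded, by
\eqref{y0}.

We claim that $0\in\cG$. For $\lambda=0$ we have $Z\equiv0$. At a first zero of
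$\dot X$ in $(0,R_0]$, \eqref{syst} would give $(p-1)X+p-N\le0$. Since $p>p_c$, this
implies $X<p/(2-p)\le\mu$, whence $\ddot X>0$ by \eqref{ddX}, which is impossible at a
first zero. Thus $X$ increases. Suppose that $R_0=\infty$ and let $X_\infty\le\mu$ be
the limit of $X$. If $(p-1)X_\infty+p-N>0$, then $\liminf\dot X>0$. Otherwise
$X_\infty<p/(2-p)$, so $Y\to\infty$ and $\dot X\to\infty$. Both cases contradict the
boundedness of $X$, and the claim follows.

Therefore $\lambda_*:=\sup\cG$ is finite, positive, and not in $\cG$. By continuous
dependence, it satisfies the assumptions of Lemma~\ref{le:strict}. That lemma shows
that $R_{\lambda_*}=\infty$, as otherwise $\lambda_*\in\cG$. We fix $\lambda=\lambda_*$
and $c_*:=\lambda_*^{-p/(p-q)}$.

\medskip

\noindent\textbf{Step 2: Behavior at infinity.} The function $Z$ increases to some
$Z_\infty\le Z_*$, and $Y=y^{-\nu}\omega^{2-p}$ is bounded for $y\ge1$. By
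\eqref{syst}, $(p-1)\dot X\to\mu^{q-p+2}(Z_*-Z_\infty)$, and this limit must vanish.
So $Z_\infty=Z_*=K^{q-p+1}$, which means that $y^\mu f(y)\to K$. Together with
\eqref{zero}, this proves (i). We also get $\sigma=\dot X/X-1-X\to-(\mu+1)$, so that,
by \eqref{hP} and \eqref{ident},
\begin{equation}\label{Pinf}
\dot P/P=h-\nu+o(1)\quad\mbox{ as }y\to\infty.
\end{equation}

Next, $\kappa>0$ means that $n<\mu+1$, while $(1-q)(\mu+1)=1+\nu\ge1$. Hence $B$ has
the negative limit $n-(1-q)(\mu+1)^2$. On the set where $0<h\le1$, \eqref{forms} shows
that $\zeta$ and $P\zeta$ are bounded, so $\mathcal E$ is bounded from above. By
\eqref{doth} there is then $h_0>0$ such that $\dot h\le-h_0$ whenever $y$ is large and
$h\le h_0$. Since $h$ stays positive, we must have $h>h_0$ for all large $y$.

\medskip

\noindent\textbf{Step 3: Proof of \eqref{key}.} The ratio of $\dot P/P$ to $h$ is
bounded near $0$ by \eqref{zero}, and near infinity by \eqref{Pinf} and $h>h_0$. It is
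continuous in between, as $h>0$. So there is $c_0\in(0,1)$ such that $HP^{-c_0}$ is
non-decreasing, a property which is unchanged on passing from $F$ to $f$. Using
$1-s^{c_0}\ge c_0(1-s)$ for $s\in[0,1]$, we find
$$
H(y_2)-H(y_1)\ge H(y_2)\left[1-\Big(\frac{P(y_1)}{P(y_2)}\Big)^{c_0}\right]
\ge c_0\,\frac{H(y_2)}{P(y_2)}\,\big(P(y_2)-P(y_1)\big).
$$
In view of \eqref{HP}, this is \eqref{key}. \qed

\medskip

From now on, $c_*$ and $f$ are those of Proposition~\ref{pr:profile}, and
\eqref{ratios} refers to this $f$. Uniqueness is proved in Section~\ref{se:proofs}.

\section{Tail estimates and asymptotic symmetry}\label{se:tail}

In Sections~\ref{se:tail} and~\ref{se:cross}, $u$ is a solution as in
Theorem~\ref{th:main}. Unless stated otherwise, constants depend on $N$, $p$, $q$, and
$u_0$. If $V$ is a function of $r=|x|$ with $z:=-\partial_rV>0$ and
$\sigma:=r\partial_rz/z$, then
\begin{equation}\label{radial}
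\cN V=\frac{z^{p-1}}{r}\left[(p-1)\sigma+N-1+rz^{q-p+1}\right].
\end{equation}
In particular, $K|x|^{-\mu}$ is a stationary solution in $\RR^N\setminus\{0\}$.

\subsection{Improvement of the tail}

\begin{lemma}\label{le:improve}
There are $t_0\in(0,\Te)$ and $C_1>0$ such that
$\rho(t,x):=(u(t,x)-C_1|x|^{-\mu})_+$ has the following property for $t\ge t_0$. If
$q<p/2$ or $u_0(x)=O(|x|^{-\mu})$, then $\rho(t)\equiv0$. In the remaining case,
$$
\|\rho(t)\|_1+\|\rho(t)\|_\infty\le C(m)\,e^{-mt}\quad\mbox{ for every }m>0.
$$
Moreover, $u(t,x)\to0$ as $|x|\to\infty$, locally uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{radial}, there is $C_*=C_*(N,p,q)$ such that
\begin{equation}\label{half}
\cN V\ge z^q/2\quad\mbox{ wherever }\ z\ge C_*r^{-\mu-1}\ \mbox{ and }\ \sigma\ge-(\mu+2).
\end{equation}
In each case we construct $V$ with $\cL V\ge0$ for $x\neq 0$ and $V(0)\ge u_0$, and we
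compare $u$ with $\min\{V,\|u_0\|_\infty\}$. If $u_0=O(|x|^{-\mu})$, we simply take
$V=C_1r^{-\mu}$ with $C_1$ large.

\medskip

\noindent\textbf{Case 1: $q<p/2$.} Let $j:=q/(1-q)<\mu$, fix any $t_0\in(0,\Te)$, and
set
$$
V:=C_1r^{-\mu}+\xi^{j+1}r^{-j},\qquad \xi:=b\,(t_0-t)_+.
$$
Then $\sigma\ge-(\mu+1)$, so \eqref{half} applies if $C_1$ is large. Since $(j+1)q=j$,
we have $z^q\ge j^q\xi^jr^{-j}$, while $\partial_tV=-b(j+1)\xi^jr^{-j}$. So
$\cL V\ge0$ for $b:=j^q/(2(j+1))$. By \eqref{tail}, $V(0)\ge u_0$ if $C_1$ is large
enough. Finally, $V(t)=C_1r^{-\mu}$ for $t\ge t_0$.

\medskip

\noindent\textbf{Case 2: $q=p/2$.} Now $\mu=p/(2-p)>1$ and $(\mu+1)q=\mu$. For
$\e\in(0,1)$ and $A>0$, set
$$
V:=r^{-\mu}\big(C_1+\xi^{\mu+1}\big),\qquad \xi:=(\e\log r+A-bt)_+.
$$
Then $z=r^{-\mu-1}D$ with $D=\mu C_1+\mu\xi^{\mu+1}-(\mu+1)\e\xi^\mu$. We fix
$C_1\ge\|u_0\|_\infty$, independently of $\e$, $A$, and $b$, so large that
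$$
D\ge\frac\mu2\big(C_1+\xi^{\mu+1}\big)\ge C_*,\qquad |r\partial_rD|\le D.
$$
By \eqref{half}, $\cN V\ge\frac12(\mu/2)^qr^{-\mu}\xi^\mu$, while
$\partial_tV=-b(\mu+1)r^{-\mu}\xi^\mu$. So $\cL V\ge0$ for
$b:=(\mu/2)^q/(2(\mu+1))$. Given $\e$, \eqref{tail} provides $A$ with $V(0)\ge u_0$.
Hence
$$
\rho(t,x)\le r^{-\mu}\big(\log(r/r_t)\big)_+^{\mu+1},\qquad r_t:=e^{(bt-A)/\e}.
$$
The $L^\infty$-norm and the $L^1$-norm of the right-hand side are $Cr_t^{-\mu}$ and
$Cr_t^{N-\mu}$. As $\e$ is arbitrary, the proof is complete.
\end{proof}

Thus $u(t_0)\in L^1(\RR^N)$, and (F2) applies from time $t_0$ on. After increasing
$t_0<\Te$, we have
\begin{equation}\label{lip}
|\nabla u^{-1/\mu}(t,x)|\le C_2,\qquad (t,x)\in[t_0,\Te)\times\RR^N.
\end{equation}
Indeed, this bound holds on the non-empty open set $\{u(t)>0\}$, and it forces this set
to be $\RR^N$. We introduce
$$
M(t):=\|u(t)\|_\infty,\qquad \ell(t):=M(t)^{-1/\mu}.
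$$
The function $\ell$ is continuous and non-decreasing on $[0,\Te)$. It tends to infinity
as $t\to\Te$, by continuity if $\Te<\infty$ and by (F2) otherwise.

\begin{lemma}\label{le:scale}
If $q=p/2$, then $\Te=\infty$. In all cases there is $\delta>0$ such that
\begin{equation}\label{clock}
\int_s^t\ell(s')^\nu\,ds'\ge\delta\log\frac{\ell(t)}{\ell(s)}-C,\qquad t_0\le s<t<\Te.
\end{equation}
Furthermore, for $t$ close to $\Te$ and every $m>0$,
\begin{gather}
\eta(t):=\sup_{s\ge t}\big(\|\rho(s)\|_1+\|\rho(s)\|_\infty\big)\le C(m)\,\ell(t)^{-m},
\label{eta}\\
u(t,x)\ge C^{-1}(\ell(t)+|x|)^{-\mu},\qquad x\in\RR^N.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
Let $t\in[t_0,\Te)$, write $\ell=\ell(t)$, and let $x_t$ be a maximum point of $u(t)$.
By \eqref{lip},
\begin{equation}\label{cone}
u(t,x)\ge(\ell+C_2|x-x_t|)^{-\mu}.
\end{equation}
So $v(s,x):=\ell^\mu u(t+\ell^{-\nu}s,x_t+\ell x)$ is a solution lying above the
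solution with initial value $(1+C_2|x|)^{-\mu}$. The latter is continuous, so there is
$\delta_0>0$, independent of $t$, such that $v(s,0)>2^{-\mu}$ for $s\le\delta_0$. Hence
$t+\delta_0\ell^{-\nu}<\Te$, and $\ell(\cdot)$ needs a time at least
$\delta_0\ell^{-\nu}$ to double. Each doubling thus contributes at least $\delta_0$ to
the integral in \eqref{clock}, which proves \eqref{clock}.

If $\nu=0$, we also obtain $\Te=\infty$ and $\ell(t)\le Ce^{t/\delta}$. Therefore
\eqref{eta} follows from Lemma~\ref{le:improve}. Finally, for $t$ close to $\Te$ we have
$\ell^{-\mu}\le C_1|x_t|^{-\mu}+\ell^{-\mu}/2$. So $|x_t|\le C\ell$, and \eqref{cone}
gives \eqref{lower}.
\end{proof}

\subsection{Convergence of the tail to $K|x|^{-\mu}$}

\begin{lemma}\label{le:tail}
There is $\gamma_1\in(0,1)$ with the following property. Let $s$ be close to $\Te$,
$R:=\ell(s)$, and $|x|\ge R$. Then
\begin{align}
u(s,x)&\ge K|x|^{-\mu}\big[1-C(R/|x|)^{\gamma_1}-CR^{-\gamma_1}\big],\label{tlow}\\
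u(t,x)&\le K|x|^{-\mu}\big[1+C(R/|x|)^{\gamma_1}+CR^{-\gamma_1}\big]+CR^{-2\mu-2},
\qquad t\ge s.\label{tup}
\end{align}
If $\rho\equiv0$ for $t\ge t_0$, the last term in \eqref{tup} can be omitted.
\end{lemma}

\begin{proof}
Choose $s_1<s$ with $\ell(s_1)=\sqrt R$. By \eqref{lower} and the definition of $\rho$,
there is $E_0>0$, independent of $s$, such that for $r=|x|\ge R$
\begin{equation}\label{rough}
u\ge Ke^{-E_0}r^{-\mu}\ \mbox{ for }t\in[s_1,s],\qquad
u\le Ke^{E_0}r^{-\mu}+\eta(s_1)\ \mbox{ for }t\ge s_1.
\end{equation}
For $\gamma_0\in(0,1)$, $r\ge R$, and $t\ge s_1$, define
$$
E:=E_0\left[(R/r)^{\gamma_0}+e^{-\gamma_0R^\nu(t-s_1)}\right]\in(0,2E_0],\qquad
V_\pm:=Kr^{-\mu}e^{\pm E}.
$$
We have $|r\partial_rE|+|(r\partial_r)^2E|\le2\gamma_0E$ and
$|\partial_tE|\le\gamma_0r^\nu E$. For small $\gamma_0$, the functions $V_\pm$ decrease
in $r$, with
$$
z=\mu Kr^{-\mu-1}e^{\pm E}\big(1+O(\gamma_0E)\big),\qquad
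\sigma=-(\mu+1)+O(\gamma_0E),
$$
the implied constants depending only on $N$, $p$, $q$, and $E_0$. Thus the bracket in
\eqref{radial} equals $\kappa(e^{\pm(q-p+1)E}-1)+O(\gamma_0E)$, and $z^{p-1}/r$ is
comparable to $r^{\nu-\mu}$. Consequently,
$$
\pm\cL V_\pm\ge(C^{-1}-C\gamma_0)\,r^{\nu-\mu}E\ge0
$$
once $\gamma_0$ is fixed small enough. Since $E\ge E_0$ for $r=R$ and for $t=s_1$,
\eqref{rough} and the comparison principle in $\{|x|>R\}$ give $u(s)\ge V_-(s)$ and
$u(t)\le V_+(t)+\eta(s_1)$ for $t\ge s_1$.

To conclude, $R^\nu(s-s_1)\ge\frac\delta2\log R-C$ by \eqref{clock}, and
$\eta(s_1)\le CR^{-2\mu-2}$ by \eqref{eta}. We take
$\gamma_1:=\gamma_0\min\{1,\delta/2\}$.
\end{proof}

\subsection{Reflection}

\begin{proposition}\label{pr:sym}
There is $\gamma_2>0$ such that, for $t$ close to $\Te$,
\begin{align}
u(t,x')&\le u(t,x)+\ell(t)^{-\mu-\gamma_2}\qquad\mbox{ for }|x'|\ge|x|,\label{sym1}\\
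u(t,x)&\le K|x|^{-\mu}+\ell(t)^{-\mu-\gamma_2}\qquad\mbox{ for }x\ne0.\label{sym2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ with $\theta(\mu+\gamma_1/2)>\mu$. Put $\Lambda:=\ell(t)^\theta$
and choose $s<t$ with $\ell(s)=\sqrt\Lambda$. By \eqref{lower}, there is $b\in(0,1)$,
independent of $t$, such that $u(s,x)\ge K\Lambda^{-\mu}$ for $|x|\le b\Lambda$. For
$|x|\ge b\Lambda$, Lemma~\ref{le:tail} gives
\begin{equation}\label{e1}
\big|u(s,x)-K|x|^{-\mu}\big|\le\e_1,\qquad u(t,x)\le K|x|^{-\mu}+\e_1,\qquad
\e_1:=C\Lambda^{-\mu-\gamma_1/2}.
\end{equation}
For $|x|\le b\Lambda$ we have $u(t,x)\le\ell(t)^{-\mu}\le K|x|^{-\mu}$. So the second
inequality in \eqref{e1} holds for all $x\neq 0$. The bounds at time $s$ imply that
\begin{equation}\label{ats}
u(s,x')\le u(s,x)+2\e_1\quad\mbox{ whenever }|x'|\ge\max\{|x|,\Lambda\}.
\end{equation}

Let $\Sigma:=\{x:\ x\cdot e>d\}$ with $|e|=1$ and $d\ge\Lambda$, and let $x^*$ be the
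reflection of $x$ in $\partial\Sigma$. For $x\in\Sigma$ we have
$|x|\ge\max\{|x^*|,\Lambda\}$. By \eqref{ats} and the comparison principle in
$(s,t)\times\Sigma$, we get $u(t,x)\le u(t,x^*)+2\e_1$ in $\Sigma$.

If $|x'|\ge|x|+2\Lambda$, the hyperplane bisecting $x$ and $x'$ is at distance
$$
\frac{|x'|^2-|x|^2}{2|x'-x|}\ge\frac{|x'|-|x|}{2}\ge\Lambda
$$
from the origin, and $x'$ lies on its far side. Hence $u(t,x')\le u(t,x)+2\e_1$. If only
$|x'|\ge|x|$, we move $x'$ outwards by $2\Lambda$. Since
$\|\nabla u(t)\|_\infty\le\mu C_2\ell(t)^{-\mu-1}$ by \eqref{lip}, this gives
$$
u(t,x')\le u(t,x)+2\e_1+C\Lambda\,\ell(t)^{-\mu-1}.
$$
By the choice of $\theta$, both errors are $o(\ell(t)^{-\mu-\gamma_2})$ for some
$\gamma_2>0$.
\end{proof}

\section{Intersections with a two-parameter family}\label{se:cross}

For $a>0$ and $k>0$, we define
$$
W_{a,k}(x):=af(y),\qquad y=ka^{1/\mu}|x|.
$$
Since $\partial_aW_{a,k}=g(y)/\mu$ and $X<\mu$,
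\begin{equation}\label{Wprop}
0<\partial_aW_{a,k}\le1,\qquad -\mu a\le k\,\partial_kW_{a,k}\le0,\qquad
|x|^\mu W_{a,k}(x)=k^{-\mu}\omega(y)<Kk^{-\mu},
\end{equation}
and $|x|^\mu W_{a,k}(x)$ increases with $|x|$. Our goal is the following estimate.

\begin{proposition}\label{pr:shape}
There are $\delta_1>0$ and $C_3>0$, depending only on $N$, $p$, and $q$, with the
following property. Let $t_0\le t_1<t_2<\Te$ and $0<\e\le M(t_2)/4$, and assume that,
for $t\in[t_1,t_2]$,
\begin{equation}\label{hyp}
u(t,x')\le u(t,x)+\frac\e2\ \mbox{ for }|x'|\ge|x|,\qquad
u(t,x)\le K|x|^{-\mu}+\frac\e2\ \mbox{ for }x\ne0.
\end{equation}
If $\tau:=\int_{t_1}^{t_2}\ell(s)^\nu ds\ge1/\delta_1$, then
$$
\|u(t_2)-W_{M(t_2),1}\|_\infty\le C_3\big(\e+M(t_2)\,e^{-\delta_1\tau}\big).
$$
\end{proposition}

We fix $t_1$, $t_2$, and $\e$ as in this statement. For $k\ne1$, we write
$\iota:=\mathrm{sign}(k-1)$.

\begin{definition}\label{def:cross}
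For $t\in[t_1,t_2]$ and $k\ne1$, we say that $u(t)$ has a \emph{$k$-crossing} if there
are $a>0$ and points $x_1$, $x_2$ with $|x_1|<|x_2|$ such that
$$
\iota\,(u(t)-W_{a,k})(x_1)>\e,\qquad \iota\,(u(t)-W_{a,k})(x_2)<-\e.
$$
\end{definition}

Every crossing satisfies
\begin{equation}\label{crossb}
a>\e,\qquad |x_2|\le R_\e:=(2K/\e)^{1/\mu},\qquad |x_2|^\mu W_{a,k}(x_2)<K.
\end{equation}
For $k>1$, this follows from $\e<W_{a,k}(x_2)<Kk^{-\mu}|x_2|^{-\mu}$. For $k<1$, it
follows from $W_{a,k}(x_1)>\e$ and
$W_{a,k}(x_2)+\e<u(t,x_2)\le K|x_2|^{-\mu}+\e/2$.

\subsection{Extreme values of $k$}

\begin{lemma}\label{le:start}
If $k$ is sufficiently large or sufficiently small, then $u(t_1)$ has no $k$-crossing.
\end{lemma}

\begin{proof}
For a crossing with $k>1$, we have $|x_1|<|x_2|\le R_\e/k$ and
$u(t_1,x_1)-u(t_1,x_2)>2\e$. This is impossible for large $k$, as $u(t_1)$ is
continuous at the origin.

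For a crossing with $k<1$, set $y_2:=ka^{1/\mu}|x_2|$. By \eqref{crossb},
$\omega(y_2)<Kk^\mu$, so $y_2\to0$ as $k\to0$, uniformly over all crossings. On the
other hand, \eqref{hyp} and $W_{a,k}(x_2)\le M(t_1)$ give
$$
\frac{3\e}2<W_{a,k}(x_1)-W_{a,k}(x_2)\le a-af(y_2)\le M(t_1)\Big(\frac1{f(y_2)}-1\Big).
$$
This is impossible for small $k$.
\end{proof}

\subsection{Crossings propagate backwards in time}

We first choose $\delta_1$. Let
$$
\chi(k):=\inf\big\{X(y)^{q-1}\omega(y)^{-q/\mu}:\ y>0,\ \omega(y)\le2Kk^\mu\big\}.
$$
Then $\chi(k)\ge\mu^{q-1}K^{-q/\mu}$ for all $k$. For small $k$, the constraint forces
$y\le Ck$, and Proposition~\ref{pr:profile}~(i) gives
$\chi(k)\ge C^{-1}k^{-q-p(1-q)/(p-1)}$. Considering separately $k\to0$, $k\to1$, and
$k\to\infty$, we find $\delta_1=\delta_1(N,p,q)>0$ such that
\begin{equation}\label{delta1}
\frac{\delta_1}{1-q}\big(k^{\iota(1-q)}-1\big)\le c_0\,2^{-\nu/\mu}\,|k^p-k^q|\,\chi(k)
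\quad\mbox{ for all }k\ne1.
\end{equation}

\begin{lemma}\label{le:back}
Let $\iota\in\{-1,1\}$, $\tau_0>0$, and
\begin{equation}\label{kt}
k(t):=\left[1-\exp\Big(-\tau_0-\delta_1\int_{t_1}^t\ell(s)^\nu ds\Big)\right]^{-\iota/(1-q)}.
\end{equation}
If $u(t_2)$ has a $k(t_2)$-crossing, then $u(t_1)$ has a $k(t_1)$-crossing.
\end{lemma}

\begin{proof}
We have $\mathrm{sign}(k(t)-1)=\iota$ and, by \eqref{delta1},
\begin{equation}\label{kprime}
0<-\iota\,\frac{k'}{k}=\frac{\delta_1}{1-q}\big(k^{\iota(1-q)}-1\big)\ell^\nu
\le c_0\,|k^p-k^q|\,\chi(k)\,(2M)^{-\nu/\mu}.
\end{equation}
We shall find $\Delta>0$ such that a $k(t_*)$-crossing of $u(t_*)$, for any
$t_*\in(t_1,t_2]$, produces a $k(t_-)$-crossing of $u(t_-)$, where
$t_-:=\max\{t_1,t_*-\Delta\}$. The lemma then follows in finitely many steps. Put
$\bar k:=\max_{[t_1,t_2]}k$.

\medskip

\noindent\textbf{Step 1: The barrier.} For a positive $C^1$ function $a(t)$, let
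$W(t):=W_{a(t),k(t)}$. From \eqref{ode} and \eqref{ident},
\begin{equation}\label{NW}
\partial_tW=ag\left[\frac{a'}{\mu a}-\frac{k'}{k}P\right],\qquad
\cN W=a^{1-\nu/\mu}\left[c_*k^pg+(k^q-k^p)|f'|^q\right],
\end{equation}
the profile functions being evaluated at $y=ka^{1/\mu}|x|$. Hence
\begin{equation}\label{LW}
\cL W=ag\left[\frac{a'}{\mu a}-S(y)\right],\qquad
S(y):=\frac{k'}{k}P(y)+a^{-\nu/\mu}\left[(k^p-k^q)H(y)-c_*k^p\right],
\end{equation}
where the dependence of $S$ on $t$ and $a$ is not written.

Let $(a_*,x_1,x_2)$ be a crossing at time $t_*$. Join $x_1$ to $x_2$ by a path along
which $|x|$ increases strictly. On it there is a point $\bar x$, with
$\bar r:=|\bar x|\in(|x_1|,|x_2|)$, such that
$$
u(t_*,\bar x)=W_{a_*,k(t_*)}(\bar x)=:w_*.
$$
By \eqref{Wprop} and \eqref{crossb},
\begin{equation}\label{wstar}
\bar r^\mu w_*<K,\qquad
w_0:=\e f\big(\bar k\e^{1/\mu}R_\e\big)\le w_*\le M(t_*).
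\end{equation}
We define $a(t)$ for $t\le t_*$ by the ordinary differential equation
\begin{equation}\label{aode}
\frac{a'}{\mu a}=S(\bar y),\qquad \bar y:=ka^{1/\mu}\bar r,\qquad a(t_*)=a_*.
\end{equation}
In other words, $\cL W=0$ on the sphere $\{|x|=\bar r\}$.

\medskip

\noindent\textbf{Step 2: Control on the sphere.} Let $w(t):=W(t,\bar x)$. We have
$g\le\mu f\le\mu f^{1-\nu/\mu}$. Also
$|f'|^q=(X\omega^{-1/\mu})^qf^{1-\nu/\mu}\le Cf^{1-\nu/\mu}$, by
Proposition~\ref{pr:profile}~(i). So \eqref{NW} gives
$$
|w'|=|\cN W(t,\bar x)|\le C(\bar k)\,w^{1-\nu/\mu}.
$$
Fix $\theta\in(0,1/2)$ with $\theta M(t_1)\le\e/4$. If $\iota=-1$, so that $\bar k<1$,
we also require $(1+\theta)\bar k^\mu<1$. Recall that $w_*\ge w_0$ and that $u$ is
uniformly continuous on $[t_1,t_2]\times\RR^N$. There is thus $\Delta>0$, independent
of $t_*$ and of the crossing, such that
\begin{equation}\label{close}
|w(t)-w_*|\le\theta w_*,\qquad \|u(t)-u(t_*)\|_\infty\le\e/4
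\end{equation}
for $t\in[t_-,t_*]$, as long as $a$ exists. By \eqref{hyp}, $u(t_*)$ oscillates by at
most $\e/2$ on spheres. Together with \eqref{wstar} and \eqref{close}, this yields
\begin{equation}\label{sphere}
|u-W|\le\e\ \mbox{ on }\{|x|=\bar r\},\qquad w(t)\le2M(t),\qquad \bar r^\mu w(t)\le2K.
\end{equation}

\medskip

\noindent\textbf{Step 3: The sign of $\cL W$.} Let $0\le y_1<y_2$, where one of the two
numbers is $\bar y$ and $\omega(y_2)\le2Kk^\mu$. By \eqref{sphere}, the last condition
is automatic if $y_2=\bar y$. In both cases $af(y_2)\le af(\bar y)=w\le2M$. Therefore
\eqref{key} and \eqref{kprime} give
\begin{equation}\label{Smono}
\iota\big(S(y_2)-S(y_1)\big)\ge
\left[c_0|k^p-k^q|\,\chi(k)\,(2M)^{-\nu/\mu}-\frac{|k'|}{k}\right]
\big(P(y_2)-P(y_1)\big)\ge0.
\end{equation}
Since $\cL W=ag\,(S(\bar y)-S(y))$, we conclude that
\begin{equation}\label{sign}
\iota\,\cL W\ge0\ \mbox{ for }0<|x|<\bar r,\qquad
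\iota\,\cL W\le0\ \mbox{ where }|x|>\bar r\mbox{ and }|x|^\mu W\le2K.
\end{equation}

We can now check that $a$ exists on all of $[t_-,t_*]$. First, $a\ge w\ge w_0/2$. If
$\iota=1$, then $S(\bar y)\ge S(0)$ by \eqref{Smono}, that is,
$a'\ge-\mu c_*k^pa^{1-\nu/\mu}$. This excludes blow-up backwards in time. If
$\iota=-1$, then $\omega(\bar y)=k^\mu\bar r^\mu w\le(1+\theta)\bar k^\mu K<K$. So
$\bar y$ and $a=w/f(\bar y)$ remain bounded. In this last case we also note that
$\partial_tW(t,0)=a'\le\mu aS(0)<0$.

\medskip

\noindent\textbf{Step 4: Comparison.} By \eqref{sign} and (F3), in
$(t_-,t_*)\times\{|x|<\bar r\}$ the function $W$ is a supersolution if $\iota=1$ and a
subsolution if $\iota=-1$. If we had $\iota(u-W)(t_-)\le\e$ in this ball, then
\eqref{sphere} and the comparison principle would give the same inequality at time
$t_*$, contradicting the choice of $x_1$. So there is $x_1'$ with $|x_1'|<\bar r$ and
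$\iota(u-W)(t_-,x_1')>\e$.

Consider next $(t_-,t_*)\times\{|x|>\bar r\}$. If $\iota=1$, then $|x|^\mu W<K$ by
\eqref{Wprop}, so $W$ is a subsolution there. If $\iota=-1$, then
$\widetilde W:=\min\{W,K|x|^{-\mu}\}$ is a supersolution there by \eqref{sign}, and
\eqref{hyp} shows that $u\le W+\e$ is equivalent to $u\le\widetilde W+\e$. In both
cases, the inequality $\iota(u-W)\ge-\e$ would propagate from time $t_-$ to time $t_*$,
contradicting the choice of $x_2$. So there is $x_2'$ with $|x_2'|>\bar r$ and
$\iota(u-W)(t_-,x_2')<-\e$. The triple $(a(t_-),x_1',x_2')$ is the required crossing.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:shape}}

As $\tau_0\to0$ in \eqref{kt}, $k(t_1)$ tends to $\infty$ if $\iota=1$ and to $0$ if
$\iota=-1$. By Lemmas~\ref{le:start} and~\ref{le:back}, there are thus $k_-<1<k_+$ such
that $u(t_2)$ has neither a $k_-$-crossing nor a $k_+$-crossing, and
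$$
|\log k_\pm|\le C(q)\,e^{-\delta_1\tau}.
$$
Write $M=M(t_2)$. By \eqref{hyp}, $M-\e/2\le u(t_2,0)\le M$. So the first inequality in
Definition~\ref{def:cross} holds at $x_1=0$, both for $(a,k)=(M+2\e,k_-)$ and for
$(a,k)=(M-2\e,k_+)$. The second one must then fail at every $x_2\ne0$, which means that
$$
W_{M-2\e,k_+}-\e\le u(t_2)\le W_{M+2\e,k_-}+\e\quad\mbox{ in }\RR^N.
$$
The conclusion follows from the derivative bounds in \eqref{Wprop}. \qed

\section{Convergence, uniqueness, and optimality}\label{se:proofs}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Step 1: The shape.} Fix $\theta\in(0,1)$ with $\theta(\mu+\gamma_2)>\mu$. For
$t$ close to $\Te$, choose $t_1<t$ with $\ell(t_1)=\ell(t)^\theta$. By
Proposition~\ref{pr:sym}, \eqref{hyp} holds on $[t_1,t]$ with
$\e:=2\ell(t)^{-\theta(\mu+\gamma_2)}\le M(t)/4$. By \eqref{clock},
$\tau\ge\delta(1-\theta)\log\ell(t)-C$. Proposition~\ref{pr:shape} therefore provides
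$\gamma_3>0$ such that
\begin{equation}\label{shape}
\left\|u(t)-\ell(t)^{-\mu}f\big(|\cdot|/\ell(t)\big)\right\|_\infty
\le C\,\ell(t)^{-\mu-\gamma_3}.
\end{equation}

\medskip

\noindent\textbf{Step 2: The scale.} Let $\Theta(l):=-l^{-\nu}/\nu$ if $\nu>0$ and
$\Theta(l):=\log l$ if $\nu=0$. For $t$ close to $\Te$, define $\hat\ell$ by
$$
\Theta(\hat\ell(s))=\Theta(\ell(t))+c_*(s-t),\qquad s\in[t,t^+],
$$
where $t^+$ is the time at which $\hat\ell(t^+)=3\ell(t)$. Then $t^+-t$ is a fixed
multiple of $\ell(t)^{-\nu}$. By (F3), $\hat\ell(s)^{-\mu}f(|x|/\hat\ell(s))$ is a
solution. Hence \eqref{shape} and the comparison principle give
$$
\big|M(s)-\hat\ell(s)^{-\mu}\big|\le C\,\ell(t)^{-\mu-\gamma_3},\qquad s\in[t,t^+].
$$
It follows that $t^+<\Te$ and $\ell(t^+)\ge2\ell(t)$, and that
$D(s):=\Theta(\ell(s))-c_*s$ satisfies
$$
|D(s)-D(t)|\le C\,\ell(t)^{-\nu-\gamma_3},\qquad s\in[t,t^+].
$$
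The iterates of $t\mapsto t^+$ increase to $\Te$, and $\ell$ at least doubles at each
step. Summing a geometric series, we see that $D$ has a finite limit $D_\infty$ at
$\Te$, with
$$
|D(t)-D_\infty|\le C\,\ell(t)^{-\nu-\gamma_3}.
$$
If $\nu>0$, the lengths of the steps are summable, so $\Te<\infty$ and
$D_\infty=-c_*\Te$. If $\nu=0$, then $\Te=\infty$ by Lemma~\ref{le:scale}, and we set
$L_0:=e^{D_\infty}$. In both cases $\Theta(L(t))=c_*t+D_\infty$, whence
$\ell(t)/L(t)=1+O(L(t)^{-\gamma_3})$. Combining this with \eqref{shape} and
\eqref{Wprop}, we obtain
\begin{equation}\label{sup}
\|u(t)-U(t)\|_\infty\le C\,L(t)^{-\mu-\gamma_3}.
\end{equation}

\medskip

\noindent\textbf{Step 3: The $L^1$-norm.} Write $L=L(t)$ and $R:=L^{1+\gamma_3/\mu}$. We
use \eqref{sup} for $|x|\le R$, and the bounds $U\le K|x|^{-\mu}$ and
$u\le C_1|x|^{-\mu}+\rho$ for $|x|>R$. With \eqref{eta}, this gives
$$
\|u(t)-U(t)\|_1\le CR^NL^{-\mu-\gamma_3}+CR^{N-\mu}+\eta(t)
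\le C\,L^{N-\mu-\gamma_3(\mu-N)/\mu}.
$$
This proves \eqref{conv}.

\medskip

\noindent\textbf{Step 4: The relative error.} Under the assumptions of (ii),
$\rho\equiv0$ for $t\ge t_0$. For $|x|\le L^{1+\gamma_3/(2\mu)}$ we have
$U\ge C^{-1}L^{-\mu-\gamma_3/2}$, and \eqref{rel} follows from \eqref{sup}. For larger
$|x|$, Lemma~\ref{le:tail} with $s=t$ gives $|x|^\mu u(t,x)=K+O(L^{-\gamma})$ for some
$\gamma>0$. The same lemma applies to the solution $U$, and \eqref{rel} follows in this
region as well.
\end{proof}

\subsection{Uniqueness of the profile}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
Existence and the behavior of $y^\mu f$ are contained in
Proposition~\ref{pr:profile}. Let $c>0$ be such that the solution $f_c$ to \eqref{ode}
is positive on $[0,\infty)$. The function $J:=-|f_c'|^{p-2}f_c'$ satisfies $J'>0$ at
each of its zeros, so $f_c'<0$ in $(0,\infty)$. Wherever $J'\ge0$, \eqref{ode} gives
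$|f_c'|^q\le c\mu$. Hence $f_c'$ is bounded. By (F3),
\begin{equation}\label{uc}
u_c(t,x):=L_c(t)^{-\mu}f_c\big(|x|/L_c(t)\big),\qquad L_c'=cL_c^{1+\nu},\quad L_c(0)=1,
\end{equation}
is the solution to \eqref{eq1} with initial value $f_c(|x|)$, up to the blow-up time of
$L_c$ if $\nu>0$. Thus $\|u_c(t)\|_\infty$ equals $[\nu c(\Te-t)]^{\mu/\nu}$ if $\nu>0$,
and $e^{-\mu ct}$ if $\nu=0$. This is compatible with \eqref{conv} only if $c=c_*$. If
$y^\mu f_c$ is bounded, then \eqref{tail} holds, Theorem~\ref{th:main} applies, and so
$c=c_*$.
\end{proof}

\subsection{Optimality of the tail condition}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
By the previous proof, it suffices to find $c\ne c_*$ such that $f_c$ is positive and
satisfies \eqref{tail} with $O$ in place of $o$.

\medskip

\noindent\textbf{Case 1: $q=p/2$.} By \cite[Theorem~1.1]{IL13}, for every
$c\in(0,\beta_*)$ the function $f_c$ is positive and is asymptotic to a multiple of
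$y^{-\mu}(\log y)^{\mu+1}$. These profiles are as required.

\medskip

\noindent\textbf{Case 2: $q<p/2$.} By \eqref{y0}, we can take $\lambda>\lambda_*$ so
large that $Z(y_0)>Z_*$. Since $Z$ increases, \eqref{atmu} prevents $X$ from reaching
$\mu$, so $R_\lambda=\infty$. Hence $f_c$ is positive for
$c:=\lambda^{-p/(p-q)}<c_*$, and the solution \eqref{uc} vanishes at
$\Te=1/(\nu c)$. Given $R\ge1$, put $m:=f_c(R)$. By (F3), the function
$$
m\left(1-(|x|/R)^{p/(p-1)}\right)-C\,t\left(m^{p-1}R^{-p}+m^qR^{-q}\right)
$$
is a subsolution in $\{|x|<R\}$ for a suitable $C=C(N,p,q)$. It lies below $u_c$ on the
parabolic boundary, and therefore inside. Taking $x=0$ and letting $t\to\Te$, we find
$m\le C\Te(m^{p-1}R^{-p}+m^qR^{-q})$. Consequently,
$$
f_c(R)\le C(c)\left(R^{-p/(2-p)}+R^{-q/(1-q)}\right)\le 2C(c)\,R^{-q/(1-q)},
$$
which completes the proof.
\end{proof}

\end{document}
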